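\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Ree}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notations}[lemma]{Notations}
\newtheorem{recipe}[lemma]{Recipe}

\begin{document}

\title[Zeros of Littlewood polynomials in the unit disk]
{Littlewood polynomials with given degree and given number
of zeros in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Borwein, Choi, Ferguson and Jankauskas studied in 2015 for which
pairs $(k,n)$ a polynomial of degree $n$ with coefficients $\pm1$
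can have $k$ zeros inside the unit circle and no zero on it.
Hare and Jankauskas showed in 2021 that for coefficients $0$ and $1$
all pairs with $n\geq 7$ and $3\leq k\leq n-3$ occur.
For coefficients $\pm1$ the corresponding statement stayed open.

We prove it for all $k$ and $n$ with $3\leq k\leq n-3$.
The polynomials are explicit, and the proof needs no computer.
In most cases their coefficients change sign at most six times.

The only pairs which we do not decide are those with
$k\in\{2,n-2\}$ and $n\equiv 1\bmod 6$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, the problem and results}\label{s1}

\noindent
Borwein, Choi, Ferguson and Jankauskas investigated in \cite{BCFJ15}
how many zeros a {\it Littlewood polynomial}
\begin{equation}\label{1.1}
f(z)=a_0+a_1z+\dots+a_nz^n\qquad\textup{with }a_0,\dots,a_n\in\{\pm1\}
\end{equation}
can have in the unit disk. For $p\in\C[z]-\{0\}$ let $N(p)$ be the
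number of zeros with $|z|<1$, and let $U(p)$ be the number of zeros
on the unit circle $S^1$. Both are counted with multiplicities.

\begin{problem}\label{t1.1}
Call a pair $(k,n)$ of integers with $n\geq1$ and $0\leq k\leq n$
{\it admissible} if some Littlewood polynomial $f$ of degree $n$ has
$N(f)=k$ and $U(f)=0$. Which pairs are admissible?
\end{problem}

\begin{remarks}\label{t1.2}
(i) The product of the zeros of $f$ is $\pm1$. Thus $(0,n)$ and
$(n,n)$ are not admissible. Reversing the coefficients shows that
$(k,n)$ is admissible if and only if $(n-k,n)$ is admissible.

\medskip
(ii) The case $k\in\{1,n-1\}$ concerns Pisot numbers.
The Littlewood polynomials which occur here were determined by
Mukunda \cite{Mu06}.

\medskip
(iii) In \cite{BCFJ15}, $N(f)$ and $U(f)$ are calculated when the
coefficients of $f$ change sign once, and when only one coefficient
is negative. The first family shows that $(k,n)$ is admissible if
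$2\leq 2k\leq n$ and $\gcd(k,n+1)=1$. This solves problem \ref{t1.1}
when $n+1$ is a prime.

\medskip
(iv) The closest earlier work is that of Hare and Jankauskas
\cite{HJ21}. For polynomials with coefficients $0$ and $1$ and
nonzero constant term, they realize each pair with $n\geq7$ and
$3\leq k\leq n-3$. Their results for Littlewood polynomials are less
complete. They treat small values of $k$, up to $11$, with an
exception for $k=2$ and $n\equiv1\bmod 6$. They leave general $k$ open.
\end{remarks}

Our main result removes both the bound on $k$ and the condition on
$\gcd(k,n+1)$.

\begin{theorem}\label{t1.3}
(a) Each pair $(k,n)$ with $3\leq k\leq n-3$ is admissible.

\medskip
(b) More generally, each pair $(k,n)$ with $1\leq k\leq n-1$ is
admissible, except possibly if
\begin{equation}\label{1.2}
k\in\{2,n-2\}\quad\textup{and}\quad n\equiv1\bmod 6.
\end{equation}

(c) Suppose $2\leq 2k\leq n$. If $k$ is odd or $n$ is even, then
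$(k,n)$ is realized by a polynomial whose coefficients change sign at
most four times. If $k\not\equiv6\bmod 8$ and
$k\notin\{2,8,12,20\}$, then six sign changes suffice for each $n$.
\end{theorem}

The pairs with $k\in\{1,2,n-2,n-1\}$ in part (b) were known. They are
included because our constructions give them without extra work.
We prove nothing about the pairs in \eqref{1.2}.

The main new ingredient is a recipe for power series with coefficients
$\pm1$ which is built on the two identities
\begin{align}
|-1+y+y^2|^2&=1+|1-y^2|^2,\label{1.3}\\
|-1+y-y^2+y^4+y^5|^2&=1+|1-y^5|^2+|1-y|^2\label{1.4}
\end{align}
for $y\in S^1$. We substitute $y=z^L$ and multiply the polynomial on
the left by $z^c$. The resulting estimate on $S^1$ holds for all $L$
and $c$ at once, whereas the number of zeros in the disk is a linear
function of $L$ and $c$.

{\bf Section \ref{s3}} presents this recipe. Truncating the power
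series gives most of the pairs in theorem \ref{t1.3}.

{\bf Section \ref{s2}} provides the tool for counting zeros. It is a
limit case of Rouch\'e's theorem, in which one follows the zeros on
$S^1$ along a path of polynomials. This technique is classical. It
appears in Boyd's work on Salem numbers \cite{Bo77}, and it is also
used in \cite{BCFJ15} and \cite{HJ21}. The idea of truncating
eventually periodic coefficient sequences is present in \cite{HJ21}, too.
All statements which we need are proved below.

{\bf Section \ref{s4}} gives two constructions with nonconstant
periodic coefficients. They cover $k\equiv6\bmod 8$ and the few small
values of $k$ which the recipe misses.

{\bf Section \ref{s5}} combines the constructions to a proof of theorem
\ref{t1.3}. {\bf Section \ref{s6}} comments on the role of the parity
of $k$ and on the pairs in \eqref{1.2}.

\section{Zeros which leave the unit circle}\label{s2}

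\noindent
This section contains the counting lemma and the data of four
polynomials of small degree.

\begin{notations}\label{t2.1}
The {\it length} of a Littlewood polynomial of degree $n$ is $m:=n+1$.
The {\it truncation to length $m$} of a power series
$\sum_{j\geq0}a_jz^j$ is $\sum_{j<m}a_jz^j$.

For $p\in\R[z]$ with $p(0)\neq0$ put $p^*(z):=z^{\deg p}p(1/z)$.
Then $|p^*|=|p|$ on $S^1$. If $U(p)=0$ then $N(p^*)=\deg p-N(p)$.
For nonzero polynomials $p,q$ and $l\geq1$,
\begin{equation}\label{2.1}
N\bigl(p(z)\,q(\pm z^l)\bigr)=N(p)+l\cdot N(q),
\end{equation}
and the same formula holds for $U$.
\end{notations}

\begin{lemma}\label{t2.2}
Let $l\in\Z_{\geq1}$, $\varepsilon\in\{\pm1\}$ and
$Z:=\{\zeta\in\C\,|\,\varepsilon\zeta^l=1\}$.
Let $f,B,R\in\C[z]$ satisfy
\begin{equation}\label{2.2}
(1-\varepsilon z^l)\,f=B-R
\end{equation}
and the following three conditions.
\begin{list}{}{}
\item[($\alpha$)] $U(B)=0$, and $|R|\leq|B|$ on $S^1$.
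\item[($\beta$)] $B(\zeta)\neq R(\zeta)$ for $\zeta\in S^1-Z$.
\item[($\gamma$)] $\Ree\bigl(f(\zeta)/B(\zeta)\bigr)>0$ for $\zeta\in Z$.
\end{list}
Then $U(f)=0$ and $N(f)=N(B)$.
\end{lemma}

{\bf Proof:}
By ($\beta$) and ($\gamma$), $U(f)=0$. Consider the path
$Q_t:=B-(1-t)R$ for $t\in[0,1]$. Condition ($\alpha$) and Rouch\'e's
theorem give $N(Q_t)=N(B)$ for $t>0$.

The zeros of $Q_0=(1-\varepsilon z^l)f$ on $S^1$ are the points
$\zeta\in Z$. They are simple, because
$\zeta Q_0'(\zeta)=-l f(\zeta)\neq0$. So each of them extends for
small $t$ to a differentiable path $z_\zeta(t)$ of simple zeros of
$Q_t$, with $z_\zeta'(0)=-R(\zeta)/Q_0'(\zeta)$.
As $R(\zeta)=B(\zeta)$, condition ($\gamma$) gives
\begin{equation}\label{2.3}
\frac{d}{dt}\log|z_\zeta(t)|\,\Big|_{t=0}
=\Ree\frac{B(\zeta)}{l\,f(\zeta)}>0 .
\end{equation}
Thus $|z_\zeta(t)|>1$ for small $t>0$.

Choose $\rho>1$ such that $Q_0$ has no zero with $1<|z|\leq\rho$.
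For small $t$, the zeros of $Q_t$ with $|z|<\rho$ are the points
$z_\zeta(t)$ and $N(f)$ further zeros, which are close to the zeros
of $f$ in the open unit disk. Hence $N(Q_t)=N(f)$ for small $t>0$.
\hfill$\Box$

\begin{lemma}\label{t2.3}
Define
\begin{align*}
P_2&:=-1+z+z^2, & P_5&:=-1+z-z^2+z^4+z^5,\\
A_4&:=1+z+z^2-z^3, & A_6&:=1+z+z^2-z^3+z^4-z^5.
\end{align*}

(a) The identities \eqref{1.3} and \eqref{1.4} for $|P_2(y)|^2$ and
$|P_5(y)|^2$ hold on $S^1$.

\medskip
(b) None of the four polynomials has a zero on $S^1$, and
\begin{equation}\label{2.4}
N(P_2)=1,\qquad N(P_5)=3,\qquad N(A_4)=N(A_6)=2.
\end{equation}

(c) For $l\in\{4,6\}$,
\begin{equation}\label{2.5}
A_l-(1+z^l)(1+z)=-z^2A_l^*.
\end{equation}
If $\zeta^l=-1$, then $(1+\zeta)/A_l(\zeta)$ is real and $>-1$.
\end{lemma}

{\bf Proof:}
(a) Multiplying out gives
\begin{align*}
P_2(y)P_2(y^{-1})&=3-y^2-y^{-2},\\
P_5(y)P_5(y^{-1})&=5-y-y^{-1}-y^5-y^{-5}.
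\end{align*}
Now use $|1-y^j|^2=2-y^j-y^{-j}$.

\medskip
(b) The zeros of $P_2$ are $\frac12(-1\pm\sqrt5)$.
For the other three polynomials write $z=e^{2i\varphi}$ with
$\varphi\in[0,\frac{\pi}{2}]$, and put $x:=\cos2\varphi$. Then
\begin{align*}
e^{-5i\varphi}P_5(z)&=(4x-3)\cos\varphi+i\,(8x^2+4x-1)\sin\varphi,\\
e^{-3i\varphi}A_4(z)&=2\cos\varphi-2i\sin3\varphi,\\
e^{-5i\varphi}A_6(z)&=2\cos3\varphi-2i\,(\sin5\varphi+\sin\varphi).
\end{align*}
Each of these three curves starts on the positive real axis and ends
on the imaginary axis.

The first one meets the imaginary axis only for $x=\frac34$ and
$x=-1$, both times with positive imaginary part. So its argument
changes by $\frac{\pi}{2}$. The second one meets the imaginary axis
only for $\varphi=\frac{\pi}{2}$, in $2i$. Its argument also changes by
$\frac{\pi}{2}$. The third one meets it only for $\varphi=\frac{\pi}{6}$
and $\varphi=\frac{\pi}{2}$, in $-2i$ and $-4i$. Its argument changes
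by $-\frac{\pi}{2}$.

In particular, no curve passes through $0$. For a real polynomial $p$
with $U(p)=0$, the argument of $p$ changes by $\pi N(p)$ along the
upper half circle. This gives $N(P_5)=\frac52+\frac12$,
$N(A_4)=\frac32+\frac12$ and $N(A_6)=\frac52-\frac12$.

\medskip
(c) Formula \eqref{2.5} is checked by comparing coefficients. One has
\[
\frac{A_4}{1+z}=1+z^2\,\frac{1-z}{1+z},\qquad
\frac{A_6}{1+z}=1+z^2(1+z^2)\,\frac{1-z}{1+z}.
\]
The first quotient has the values $\sqrt2$ and $-\sqrt2$ at
$e^{\pm\pi i/4}$ and $e^{\pm3\pi i/4}$. The second one has the values
$2\sqrt3-2$, $1$ and $-2\sqrt3-2$ at $e^{\pm\pi i/6}$, $\pm i$ and
$e^{\pm5\pi i/6}$. The inverses of all five values are $>-1$.
\hfill$\Box$

\section{A recipe for patterns}\label{s3}

\noindent
We first fix the properties of a power series which allow us to count
the zeros of its truncations. Then we construct such power series.

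\begin{definition}\label{t3.1}
Let $k,g\in\Z_{\geq1}$. A {\it pattern of type $(k,g)$} is a power
series $s=\sum_{j\geq0}s_jz^j$ with $s_j\in\{\pm1\}$ and with the
following properties.
\begin{list}{}{}
\item[(i)] Exactly $k$ coefficients are $-1$, and $s_j=1$ for $j\geq2k$.
So $G:=(1-z)s$ is a polynomial with $G(1)=1$.
\item[(ii)] $|G|\geq1$ on $S^1$, and $N(G)=k$.
\item[(iii)] If $\zeta\in S^1$ and $|G(\zeta)|=1$, then $G(\zeta)=1$
and $\zeta^g=1$.
\end{list}
The polynomial $G$ is called the {\it numerator} of $s$.
\end{definition}

\begin{lemma}\label{t3.2}
Let $s$ be a pattern of type $(k,g)$. Suppose $m>2k$ and
$\gcd(g,m)=1$. Then the truncation $f$ of $s$ to length $m$ has
$N(f)=k$ and $U(f)=0$.
\end{lemma}

{\bf Proof:}
By (i), $(1-z)f=G-z^m$. We apply lemma \ref{t2.2} with
$l=\varepsilon=1$, $B=G$ and $R=z^m$. Condition ($\alpha$) follows
from (ii). If $\zeta\in S^1$ and $G(\zeta)=\zeta^m$, then (iii) gives
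$\zeta^m=1=\zeta^g$, so $\zeta=1$. This is ($\beta$).
Condition ($\gamma$) holds because $f(1)/G(1)=m-2k>0$.
\hfill$\Box$

\begin{recipe}\label{t3.3}
Choose integers $L\geq1$ and $c$ with $0\leq c\leq L$.
Write $(+)^j$ and $(-)^j$ for a block of $j$ consecutive coefficients
$1$ respectively $-1$. Define two power series by their sequences of
coefficients,
\begin{align}
s^{(2)}_{L,c}:&\quad (+)^c\,(-)^L\,(+)^{L-c}\,(-)^c\,(+)^\infty,
\label{3.1}\\
s^{(5)}_{L,c}:&\quad (+)^c\,(-)^L\,(+)^L\,(-)^{2L}\,(+)^{L-c}\,
(-)^c\,(+)^\infty.\label{3.2}
\end{align}
\end{recipe}

\begin{theorem}\label{t3.4}
(a) $s^{(2)}_{L,c}$ is a pattern of type $(L+c,\ \gcd(L+c,2L))$.

\medskip
(b) $s^{(5)}_{L,c}$ is a pattern of type $(3L+c,\ \gcd(L,c))$.
\end{theorem}

{\bf Proof:}
We treat both parts together. In (a) put $b:=2$, $k:=L+c$ and
$\eta:=0$. In (b) put $b:=5$, $k:=3L+c$ and $\eta:=1$.
In both cases exactly $k$ coefficients are $-1$, and their indices are
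smaller than $bL+c\leq2k$. This is property (i) in definition
\ref{t3.1}.

The numerators are read off from the ends of the blocks. They are
\begin{align*}
&1-2z^c+2z^{L+c}-2z^{2L}+2z^{2L+c}&&\textup{in (a)},\\
&1-2z^c+2z^{L+c}-2z^{2L+c}+2z^{4L+c}-2z^{5L}+2z^{5L+c}&&\textup{in (b)}.
\end{align*}
With $y:=z^L$ this means in both cases
\begin{equation}\label{3.3}
G=V-W,\qquad\textup{where }V:=2z^cP_b(y)\textup{ and }W:=2y^b-1.
\end{equation}
Let $z\in S^1$. Then $|W|^2=1+2|1-y^b|^2$. By \eqref{1.3} and
\eqref{1.4},
\[
|V|^2=4+4|1-y^b|^2+4\eta|1-y|^2=2|W|^2+2+4\eta|1-y|^2 .
\]
Therefore
\begin{equation}\label{3.4}
|V|^2-(|W|+1)^2=(|W|-1)^2+4\eta|1-y|^2\geq0 .
\end{equation}
Thus $|G|\geq|V|-|W|\geq1$ on $S^1$. Rouch\'e's theorem, \eqref{2.1}
and \eqref{2.4} give
\[
N(G)=N(V)=c+L\cdot N(P_b)=k .
\]
This is property (ii).

Now suppose $|G|=1$ at $z\in S^1$. Then $|V|=|W|+1$, so both terms on
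the right hand side of \eqref{3.4} vanish. From $|W|=1$ we get
$y^b=1$ and $W=1$. Then $|V|=2$ and $|V-1|=1$, which forces $V=2$.
Hence $G=1$ and $z^cP_b(y)=1$.

In (a), $y^2=1$ gives $P_2(y)=y$. So $z^{2L}=1$ and $z^{L+c}=1$.
In (b), the vanishing of the last term in \eqref{3.4} gives $y=1$,
and $P_5(1)=1$. So $z^L=1$ and $z^c=1$. This is property (iii).
\hfill$\Box$

\begin{examples}\label{t3.5}
(i) Let $k\geq1$ be odd. Part (a) with $L=\frac{k+1}{2}$ and
$c=\frac{k-1}{2}$ gives a pattern of type $(k,1)$.

\medskip
(ii) Let $k\geq2$ be even. Part (a) with $L=k-1$ and $c=1$ gives a
pattern of type $(k,2)$.

\medskip
(iii) Part (b) gives a pattern of type $(k,1)$ in each line of the
following table.
\begin{equation}\label{3.5}
\begin{array}{ll|l|l|c}
\multicolumn{2}{c|}{k} & L & c & L-c\\ \hline
k\equiv2\bmod8, & k\geq10 & (k+2)/4 & (k-6)/4 & 2\\
k\equiv0\bmod8, & k\geq16 & (k+4)/4 & (k-12)/4 & 4\\
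k\equiv4\bmod8, & k\geq28 & (k+8)/4 & (k-24)/4 & 8
\end{array}
\end{equation}
Indeed, in each line $3L+c=k$ and $1\leq c\leq L$. As $L$ is odd and
$L-c$ is a power of $2$, $\gcd(L,c)=1$.

\medskip
(iv) Part (b) with $L=c\in\{1,3\}$ gives patterns of the types $(4,1)$
and $(12,3)$.

\medskip
(v) For instance, $k=10$ leads in \eqref{3.5} to $L=3$ and $c=1$.
By lemma \ref{t3.2}, for each $n\geq20$ the polynomial of degree $n$
with the coefficients
\[
(+)^1\,(-)^3\,(+)^3\,(-)^6\,(+)^2\,(-)^1\,(+)^{n-15}
\]
has $10$ zeros in the open unit disk and no zero on $S^1$.
\end{examples}

\section{Two constructions with periodic coefficients}\label{s4}

\noindent
In both constructions, a periodic sequence is cut at a place where the
next block of coefficients is, up to sign, the first block or its
reverse. The polynomials of these blocks have the same absolute value
on $S^1$. This will give condition ($\alpha$) in lemma \ref{t2.2}.

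\subsection{Blocks of length $4$ and $6$}\label{s4.1}

\begin{theorem}\label{t4.1}
Let $l\in\{4,6\}$, let $h\geq1$ be odd, and put $k:=lh+2$.
Let $s$ be a pattern of type $(h,1)$, for instance the one in
example \ref{t3.5} (i).
Suppose $m>2k$ and $m\equiv0$ or $2\bmod l$.

Then the truncation $f$ of $A_l(z)\,s(-z^l)$ to length $m$ is a
Littlewood polynomial with $N(f)=k$ and $U(f)=0$.
\end{theorem}

{\bf Proof:}
As $A_l$ has length $l$, all coefficients of $f$ are $\pm1$.
Write $m=ql+r$ with $r\in\{0,2\}$. From $m>2lh+4$ we get $q\geq2h+1$.

Put $w:=-z^l$. Let $G$ be the numerator of $s$, and let $u$ be the
truncation of $s$ to length $q$. Then $(1-w)u(w)=G(w)-w^q$ and
$u(1)=q-2h$. Since $s_q=1$,
\begin{equation}\label{4.1}
f=A_l\cdot u(w)+w^qE,\qquad\textup{where }
E:=\begin{cases}0&\textup{if }r=0,\\ 1+z&\textup{if }r=2.\end{cases}
\end{equation}
It follows that $(1+z^l)f=B-R$ with
\begin{equation}\label{4.2}
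B:=A_l\cdot G(w),\qquad R:=w^q\bigl(A_l-(1+z^l)E\bigr).
\end{equation}
We check the conditions of lemma \ref{t2.2} with $\varepsilon=-1$.

On $S^1$ we have $|R|=|A_l|\neq0$. For $r=2$ this uses \eqref{2.5}.
As $s$ has type $(h,1)$, we have $|G(w)|\geq1$ on $S^1$, with equality
only if $w=1$. This shows ($\alpha$) and ($\beta$).

If $\zeta^l=-1$, then $w=1$, and lemma \ref{t2.3} (c) gives
\[
\frac{f(\zeta)}{B(\zeta)}=q-2h+\frac{E(\zeta)}{A_l(\zeta)}>q-2h-1\geq0 .
\]
This is ($\gamma$). Finally, $N(B)=2+lh=k$ by \eqref{2.1} and
\eqref{2.4}.
\hfill$\Box$

\subsection{Blocks of length $3$}\label{s4.2}
In the second construction, condition ($\beta$) needs an arithmetic
argument. We give it first. Observe $P_2^*=1+z-z^2$.

\begin{lemma}\label{t4.2}
Let $a\in\Z$ be coprime to $6$, and let $\zeta$ be a root of unity with
$P_2^*(\zeta)=\zeta^aP_2(\zeta)$. Then $\zeta^3=1$.
\end{lemma}

{\bf Proof:}
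Put $\xi:=\zeta^a$, and let $d$ be the order of $\xi$. Because of
$P_2+P_2^*=2z$ and $P_2-P_2^*=2(z^2-1)$,
\begin{equation}\label{4.3}
(1+\xi)P_2(\zeta)=2\zeta\qquad\textup{and}\qquad
\frac{1-\xi}{1+\xi}=\zeta-\zeta^{-1}.
\end{equation}
By the first equation, $1+\xi$ divides $2$ in the ring of algebraic
integers. This excludes $d=2$, $6$ and $10$, where $1+\xi$ has norm
$0$, $3$ and $5$.

The second equation also holds for all Galois conjugates. So each
primitive $d$-th root of unity $e^{i\theta}$ satisfies
$|\tan\frac{\theta}{2}|\leq2$. One such root has
\[
\theta=\begin{cases}
\pi(1-\frac1d)&\textup{if }d\textup{ is odd},\\
\pi(1-\frac2d)&\textup{if }d\equiv0\bmod4,\\
\pi(1-\frac4d)&\textup{if }d\equiv2\bmod4.
\end{cases}
\]
For $d\notin\{1,2,3,4,6,10\}$ this angle is in $[\frac{5\pi}{7},\pi)$.
But $\tan\frac{5\pi}{14}=2.07\ldots>2$. Therefore $d\in\{1,3,4\}$.

In these three cases \eqref{4.3} gives $|\zeta-\zeta^{-1}|=0$,
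$\sqrt3$ and $1$, respectively. So $\zeta^{12}=1$. As $a$ is coprime to
$12$, the order of $\zeta$ is $d$. If $d=4$, then
$|\zeta-\zeta^{-1}|=2\neq1$, a contradiction. Hence $d\in\{1,3\}$.
\hfill$\Box$

\begin{theorem}\label{t4.3}
Let $k\geq2$ and $a:=k-1$. Suppose $m\equiv0$ or $a\bmod3$, and suppose
that one of the following two cases holds.
\begin{list}{}{}
\item[(A)] $k\equiv2\bmod6$ and $m>2k$.
\item[(B)] $k\equiv0\bmod6$ and $m>2k+6$.
\end{list}
Let $(\sigma_j)_{j\geq0}$ be the sequence of period $3$ which starts
with $(-1,1,1)$ in case (A) and with $(1,1,-1)$ in case (B). Then
\begin{equation}\label{4.4}
f:=-\sum_{0\leq j<a}\sigma_jz^j+\sum_{a\leq j<m}\sigma_jz^j
\end{equation}
has $N(f)=k$ and $U(f)=0$.
\end{theorem}

{\bf Proof:}
Put $C_j:=\sigma_j+\sigma_{j+1}z+\sigma_{j+2}z^2$. Then
$(1-z^3)\sum_{i\geq j}\sigma_iz^i=z^jC_j$. So $(1-z^3)f=B-R$ with
\begin{equation}\label{4.5}
B:=2z^aC_a,\qquad R:=C_0+z^mC_m .
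\end{equation}
In case (A), $a\equiv1\bmod6$ and $(C_0,C_a)=(P_2,P_2^*)$.
In case (B), $a\equiv5\bmod6$ and $(C_0,C_a)=(P_2^*,P_2)$.
In both cases $C_m\in\{C_0,C_a\}$. Thus
\begin{equation}\label{4.6}
|C_0|=|C_a|=|C_m|\neq0\quad\textup{on }S^1,
\end{equation}
and $N(B)=a+1=k$. We apply lemma \ref{t2.2} with $l=3$ and
$\varepsilon=1$. Condition ($\alpha$) follows from \eqref{4.6}.

\medskip
Condition ($\beta$): Suppose $B(\zeta)=R(\zeta)$ for some $\zeta\in S^1$.
By \eqref{4.6} this is a case of equality in the triangle inequality, so
\[
C_0(\zeta)=\zeta^aC_a(\zeta)=\zeta^mC_m(\zeta).
\]
If $C_m=C_0$ then $\zeta^m=1$. If $C_m=C_a$ then $\zeta^{m-a}=1$.
So $\zeta$ is a root of unity. Lemma \ref{t4.2}, with the exponent $-a$
in case (A) and $a$ in case (B), gives $\zeta^3=1$.

\medskip
Condition ($\gamma$): Let $\zeta^3=1$. Then
$\zeta^jC_j(\zeta)=C_0(\zeta)$ for all $j$. In particular
$B(\zeta)=2C_0(\zeta)$. Define numbers $\delta_j$ by
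\[
\frac{3}{C_0(\zeta)}\sum_{0\leq i<j}\sigma_i\zeta^i=j+\delta_j .
\]
Then $\delta_j$ depends only on $j\bmod3$, and $\delta_0=0$.
Calculating it for $j=1$ in case (A) and for $j=2$ in case (B) gives
the following values of $\delta_a$.
\begin{equation}\label{4.7}
\begin{array}{c|c|c}
 & \zeta=1 & \zeta=e^{\pm2\pi i/3}\\ \hline
\textup{case (A)} & -4 & 1/2\\
\textup{case (B)} & 4 & -1/2
\end{array}
\end{equation}
By \eqref{4.4},
\begin{equation}\label{4.8}
6\,\frac{f(\zeta)}{B(\zeta)}=(m+\delta_m)-2(a+\delta_a)
=(m-2k+2)+(\delta_m-2\delta_a).
\end{equation}
Here $\delta_m\in\{0,\delta_a\}$. So $\delta_m-2\delta_a$ is at least
$-1$ in case (A) and at least $-8$ in case (B). In both cases
\eqref{4.8} is positive.
\hfill$\Box$

\section{The proof of theorem \ref{t1.3}}\label{s5}

\noindent
Part (a) is contained in part (b). By remark \ref{t1.2} (i) we may
suppose $2\leq2k\leq n$. With $m=n+1$ this means $k\geq1$ and $m>2k$.
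We need a Littlewood polynomial $f$ of length $m$ with $N(f)=k$ and
$U(f)=0$, unless $k=2$ and $m\equiv2\bmod6$.

\medskip
{\bf Case 1:} $k$ or $m$ is odd. Apply lemma \ref{t3.2} to the pattern
in example \ref{t3.5} (i) if $k$ is odd, and to the pattern in example
\ref{t3.5} (ii) if $k$ is even.

\medskip
In all further cases $k$ and $m$ are even.

\medskip
{\bf Case 2:} $k\not\equiv6\bmod8$ and $k\notin\{2,8,12,20\}$.
Then $k=4$, or $k$ appears in table \eqref{3.5}. By the examples
\ref{t3.5} (iii) and (iv), a pattern of type $(k,1)$ exists.
Lemma \ref{t3.2} applies.

\medskip
{\bf Case 3:} $k\equiv6\bmod8$. Then $k=4h+2$ with $h$ odd, and
$m\equiv0$ or $2\bmod4$. Theorem \ref{t4.1} applies with $l=4$.

\medskip
{\bf Case 4:} $k\in\{2,8,20\}$. Then $k\equiv2\bmod6$.
If $m\equiv0$ or $4\bmod6$, then $m\equiv0$ or $k-1\bmod3$, and case (A)
of theorem \ref{t4.3} applies. If $m\equiv2\bmod6$, then $k=2$ is
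excluded. So $k=6h+2$ with $h\in\{1,3\}$, and theorem \ref{t4.1} applies
with $l=6$.

\medskip
{\bf Case 5:} $k=12$. If $3\nmid m$, apply lemma \ref{t3.2} to the
pattern of type $(12,3)$ in example \ref{t3.5} (iv).
If $3\,|\,m$ and $m>30$, case (B) of theorem \ref{t4.3} applies.

Only $m=30$ is left. By case 1, a Littlewood polynomial $p$ of length
$5$ with $N(p)=2$ and $U(p)=0$ exists. Then $f(z):=p(z)A_6(z^5)$ is a
Littlewood polynomial of length $30$. By \eqref{2.1} and lemma
\ref{t2.3} (b), $U(f)=0$ and $N(f)=2+5\cdot2=12$.

\medskip
This proves part (b). Part (c) concerns the cases 1 and 2. There $f$ is
a truncation of \eqref{3.1} respectively \eqref{3.2}, and these
sequences change sign at most four respectively six times.
\hfill$\Box$

\section{Some remarks on parity and on the remaining pairs}\label{s6}

\subsection{Why two identities are used}\label{s6.1}
Let $s$ be a pattern with numerator $G$ and with $k$ even. The nonreal
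zeros of $G$ come in conjugate pairs. So $G$ has an even number of
zeros in the interval $(-1,1)$, and $G(-1)$ has the same sign as
$G(1)=1$. If $|G(-1)|=1$, then $G(-1)=1$, and each truncation of even
length $m>2k$ vanishes at $-1$.

So for even $k$ and even $m$, the estimate $|G|\geq1$ has to be strict
at $-1$. For the patterns which come from \eqref{1.3} it never is.
The additional term $|1-y|^2$ in \eqref{1.4} makes it strict whenever
$L$ is odd.

\subsection{The pairs $(2,n)$ with $n\equiv1\bmod6$}\label{s6.2}
By theorem \ref{t1.3} and remark \ref{t1.2} (i), problem \ref{t1.1} is
reduced to these pairs. The computations in \cite{HJ21} suggest that
they are not admissible for $n\geq13$. If this is so, the range
$3\leq k\leq n-3$ in theorem \ref{t1.3} (a) cannot be replaced by
$2\leq k\leq n-2$ even for large $n$. The methods of this paper only
produce examples, and they do not decide this.

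\end{document}
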